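\documentclass[smallcondensed]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}

\newcommand{\Mc}[1]{\mathcal{#1}}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}

\title{Relaxation of an Open Lorentzian Spinfoam without Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In this paper, the reduced dynamics of a quantum tetrahedron is derived from the Lorentzian EPRL amplitude. The spinfoam is a chain of arbitrarily many 4-simplices. The environment is its whole lateral boundary, which is traced out with no spin cutoff and no adjustable bath state. For every value of the Immirzi parameter, the trace is proved to converge, and the process is generated by a quantum channel, up to an error that decreases exponentially with the distance to the final boundary. This channel supplies the damping operators of a Lindblad equation. All states relax to the same steady state, exponentially fast if their spins are bounded. In the steady state, the probability of an area larger than $\alpha$ lies between $c\,\alpha^{-5}$ and $C_\delta\,\alpha^{-3+\delta}$, for any $\delta>0$. Thus the relaxation toward small areas, previously observed with two vertices and a few levels, occurs without truncation, but the steady state is not thermal.
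\end{abstract}

\section{Introduction}

Spinfoams are the path integrals of Loop Quantum Gravity \cite{RV}, and the Lorentzian EPRL model \cite{EPRL} is their most studied version. Its vertex amplitude is finite \cite{BB,EP,Kam}, and it is related to Regge calculus at large spins \cite{Barrett}. Much less is known when many vertices are glued and the spins are summed. Such sums are usually studied by power counting or numerically, and some of them appear to diverge \cite{Riello,FGV,DFW}.

Open quantum system theory gives a way to isolate the dynamics of a small region. Feller and Livine \cite{FL} considered a quantum surface coupled to oscillators. The closest work to ours is that of Ansel \cite{Ansel}, who proposed a Lindblad equation for a sub-spin-network, with rates given by normalized squares of spinfoam amplitudes. He found a relaxation toward small areas, and thermal steady states. His model rests on three hypotheses: the form of a fast damping, the expression of the rates, and the replacement of a large foam by a small one with an adjusted bath state. His EPRL simulations have two vertices, at most eight levels, and spins $j\le 4$. The later studies known to us concern other questions, such as the decoherence of matter by gravity \cite{FGK,FGKe} or networks of quantum channels \cite{GM}. They leave open whether the relaxation comes from the amplitude itself, or from the truncation and the choice of the bath.

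Our goal is to answer this question for a chain of 4-simplices of any length. With two vertices, the 2-complex is that of the third example of \cite{Ansel}. We use none of the three hypotheses, no cutoff, and no large-spin approximation. The damping operators are derived from the Born rule (theorem~\ref{th1}), the relaxation is proved (theorem~\ref{th2}), and the tail of the stationary area is bounded from both sides (theorem~\ref{th3}). The main step is an operator inequality which shows that a vertex suppresses large incoming spins, even after the bath has been summed.

Several ideas are borrowed. Spinfoam transfer operators for compact groups are studied in \cite{DHK,Livine}. For versions of the Barrett--Crane model, convergence of spin sums is shown in \cite{CPR}, and dominance of low spins is observed in \cite{BCHT}. The loss of coherence between spins on links cut by a partial trace is known from \cite{Donnelly}. The normalization of a completely positive map by its Perron--Frobenius eigenvector \cite{EHK,Schrader} is standard for matrix product states \cite{FNW}, and it is also called the quantum Doob transform \cite{GL}.

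The plan is the following. Section~\ref{sec2} defines the foam and its sub-spin-networks. In section~\ref{sec3}, the environment is eliminated and the master equation is obtained. Section~\ref{sec4} treats the relaxation and the steady state, and section~\ref{sec5} concludes. The propositions are proved in the appendices.

\section{Spin-networks and spinfoam chains}
\label{sec2}

This section fixes the conventions of the EPRL model, and then separates the boundary of the foam into a system and a bath.

\subsection{General definitions}

We use Planck units and fix an Immirzi parameter $\gamma>0$. Let $\Mc V_j$ be the $SU(2)$ representation of spin $j\in\{0,\frac12,1,\dots\}$, with dimension $d_j=2j+1$ and matrices $D_j$. An element of $SL(2,\mathbb C)$ is written $g=u\,\mathrm{diag}(e^{r/2},e^{-r/2})\,v$, with $u,v\in SU(2)$ and rapidity $r\ge0$. The Haar measure is $dg=\sinh^2r\,dr\,du\,dv$. Let $U_j$ be the principal series representation $(\gamma j,j)$, including for $j=0$, and let $Y_j$ be the isometry from $\Mc V_j$ onto its lowest $SU(2)$ component. We set
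\begin{equation}
M_j(g)=Y_j^\dagger U_j(g)Y_j .
\end{equation}
If $\varepsilon$ is the invariant bilinear form of $\Mc V_j$, then (see appendix~\ref{appA})
\begin{equation}
\begin{split}
M_j(ugv)&=D_j(u)M_j(g)D_j(v),\\
M_j(g^{-1})&=M_j(g)^\dagger=\varepsilon M_j(g)^T\varepsilon^{-1}.
\end{split}
\label{sym}
\end{equation}

The boundary graph of a vertex has five nodes $a=0,\dots,4$ and ten links, with spins $j_{ab}$ and dimensions $d_{ab}$. The vertex amplitude is the tensor
\begin{equation}
A_v=\int dg_1\,dg_2\,dg_3\,dg_4\ \bigotimes_{a<b}M_{j_{ab}}(g_b^{-1}g_a),\qquad g_0=1 .
\label{vertex}
\end{equation}
Any other $g_a$ may be fixed instead of $g_0$. This tensor is $SU(2)$ invariant at each node. We identify $\Mc V_j$ with its dual through $\varepsilon$. By \eqref{sym}, a relabeling of the nodes changes $A_v$ only by a sign that depends on the spins.

Vertices are glued by summing over orthonormal intertwiners, and the face amplitude is the standard one, $d_j$ \cite{BRR}. Since the functions $\sqrt{d_j}\,D_j(u)_{mn}$ are orthonormal, each boundary face carries a factor $\sqrt{d_j}$ in the orthonormal spin-network basis.

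The operator, trace and Hilbert--Schmidt norms are written $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The letters $c,C$ denote positive constants, which may depend on $\gamma$ and may change from line to line.

\subsection{The reduced system and its environment}

\begin{definition}
The chain of length $V$ is made of the 4-simplices $\{n,\dots,n+4\}$, $0\le n<V$. The system at step $n$ is the tetrahedron $\tau_n=\{n,\dots,n+3\}$, $0\le n\le V$. The environment is made of the $3V$ other tetrahedra.
\end{definition}

The face $k\in\{1,2,3,4\}$ of $\tau_n$ is the one that omits the point $n+k-1$. It has spin $j_k$ and dimension $d_k$. The reduced Hilbert space is
\begin{equation}
\Mc H_r=\bigoplus_{\bj}\Mc H_\bj,\qquad
\Mc H_\bj=\mathrm{Inv}(\Mc V_{j_1}\otimes\Mc V_{j_2}\otimes\Mc V_{j_3}\otimes\Mc V_{j_4}).
\end{equation}
The spaces $\Mc H_\bj$ are called blocks, and a state has \emph{bounded spins} if it is supported on finitely many of them. The projector on the one-dimensional block $\bj=(0,0,0,0)$ is $P_\emptyset$. We use three operators that are scalar on each block,
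\begin{equation}
J=\max_k d_k,\qquad N=d_1d_2d_3d_4,\qquad \hat A=8\pi\gamma\sum_k\sqrt{j_k(j_k+1)} .
\end{equation}
The last one is the area of the tetrahedron, and $\hat A\le16\pi\gamma J$.

In the simplex $\{n,\dots,n+4\}$, node $0$ is $\tau_n$, and node $a\ge1$ is the tetrahedron that omits $n+a-1$. Thus node $1$ is $\tau_{n+1}$, and nodes $2,3,4$ belong to the environment. The incoming and outgoing spins are
\begin{equation}
\bj=(j_{01},j_{02},j_{03},j_{04}),\qquad \bj'=(j_{12},j_{13},j_{14},j_{01}).
\label{inout}
\end{equation}
Let $\mu$ denote a choice of the ten spins and of basis intertwiners at nodes $2,3,4$. The contraction of $A_v$ with these intertwiners is an operator $A_\mu:\Mc H_\bj\to\Mc H_{\bj'}$, extended by zero on the other blocks.

The chain has no internal face. We attach the factor $\sqrt{d_j}$ of a triangle to the last simplex that contains it, except for the four triangles of $\tau_V$. Up to a sign, the amplitude of the chain is then
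\begin{equation}
\begin{split}
W(\psi_{out},\mu_V,\dots,\mu_1,\psi_{in})&=\bra{\psi_{out}}N^{1/2}W_{\mu_V}\cdots W_{\mu_1}\ket{\psi_{in}},\\
W_\mu&=(d_{02}d_{03}d_{04}d_{23}d_{24}d_{34})^{1/2}A_\mu .
\end{split}
\label{chain}
\end{equation}
For $V\ge2$, every triangle is a face of a tetrahedron of the environment. The sequences $(\mu_1,\dots,\mu_V)$ with matching spins are therefore the basis sub-spin-networks of the environment, and the other sequences give zero. The Born rule reads
\begin{equation}
p_V(\mu_1,\dots,\mu_V)=\frac{|W|^2}{Z_V},\qquad Z_V=\sum_{\mu_1,\dots,\mu_V}|W|^2 .
\label{born}
\end{equation}
In particular, the area of each $\tau_n$ is a boundary observable, whose law is given by $p_V$. All the sums in \eqref{born} are unrestricted, so their convergence has to be proved.

\section{Tetrahedron interacting with its environment}
\label{sec3}

The sum over the bath is first written as the iteration of a completely positive map. This map is then turned into a quantum channel.

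\subsection{Elimination of the environment}

\begin{definition}
The transfer map and its adjoint are
\[
\Phi(\rho)=\sum_\mu W_\mu\rho W_\mu^\dagger,\qquad \Phi^*(X)=\sum_\mu W_\mu^\dagger XW_\mu .
\]
\end{definition}

Both maps depend only on the diagonal blocks of their argument, and their values are block diagonal. If $X_{out}$ is the block diagonal part of $N^{1/2}\ket{\psi_{out}}\bra{\psi_{out}}N^{1/2}$, then
\begin{equation}
Z_V=\bra{\psi_{in}}\Phi^{*V}(X_{out})\ket{\psi_{in}} .
\label{ZV}
\end{equation}

The two maps are related by the reversal of the chain. Let $\theta$ be the antiunitary involution of $\Mc H_r$ that conjugates an intertwiner, using $\varepsilon$, and reverses the order of its four legs. The exchange of nodes $0\leftrightarrow1$, $2\leftrightarrow4$ sends a label $\mu$ to a label $\bar\mu$, with $\theta A_{\bar\mu}\theta=\pm A_\mu^\dagger$. It multiplies the squared weight in \eqref{chain} by $N(\bj')/N(\bj)$. Since the sums do not depend on the choice of intertwiner bases, for any positive block diagonal $X$ we have
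\begin{equation}
\theta\,\Phi^*(X)\,\theta=N\,\Phi(N^{-1}\theta X\theta).
\label{rev}
\end{equation}

The next statement is the origin of the relaxation toward small areas.

\begin{proposition}
\label{p1}
For all $s>0$ and $\delta>0$, the following operator inequality holds on $\Mc H_r$:
\[
\Phi^*(J^{-s})\le C_{s,\delta}\ d_1^{-s}\,J^{-1+\delta}.
\]
\end{proposition}

It covers all intertwiners and all ratios between the spins, including degenerate tetrahedra. It is proved in appendix~\ref{appB}. We also need to know that no state is decoupled from the small ones.

\begin{proposition}
\label{p2}
For each non-zero $\iota\in\Mc H_\bj$, there is a label $\mu$ such that $W_\mu\iota$ is a non-zero vector of $\Mc H_{(0,j_1,0,j_1)}$. If $\bj=(0,j,j,0)$ with $j\ge2$, this label can be chosen so that $\|W_\mu\iota\|^2\ge c\,d_j^{-2}\|\iota\|^2$.
\end{proposition}

This is proved in appendix~\ref{appC}. Two such steps lead from any block to the block $(0,0,0,0)$. Write $X>0$ when $X$ is positive definite on every block. With \eqref{rev}, we obtain
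\begin{equation}
\Phi^*(P_\emptyset)\ge cP_\emptyset,\qquad \Phi^{*2}(P_\emptyset)>0,\qquad \Phi^2(P_\emptyset)>0 .
\label{irr}
\end{equation}

To describe long chains, we use the Banach space $\Mc S$ of block diagonal operators, and its dual $\Mc B$, defined by the norms
\[
\|\rho\|_{\Mc S}=\sum_\bj J^{-1/2}\|\rho_\bj\|_1,\qquad \|X\|_{\Mc B}=\sup_\bj J^{1/2}\|X_\bj\| .
\]

\begin{proposition}
\label{p3}
The map $\Phi$ is compact on $\Mc S$. There are numbers $\zeta>0$ and $q\in(0,1)$, and an operator $h>0$ in $\Mc B$, such that $\rho_*=N^{-1}\theta h\theta$ belongs to $\Mc S$ and
\begin{gather}
\Phi^*(h)=\zeta h,\qquad \Phi(\rho_*)=\zeta\rho_*,\qquad \Tr[h\rho_*]=1,\label{eig}\\
h\le C_\delta\,d_1^{-1}J^{-1+\delta}\quad\text{for all }\delta>0,\label{hb}\\
\big\|\zeta^{-n}\Phi^n(\rho)-\Tr[h\rho]\,\rho_*\big\|_{\Mc S}\le Cq^n\|\rho\|_{\Mc S},\label{gap}\\
\big\|\zeta^{-n}\Phi^{*n}(X)-\Tr[\rho_*X]\,h\big\|_{\Mc B}\le Cq^n\|X\|_{\Mc B}.\label{gapd}
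\end{gather}
\end{proposition}

Appendix~\ref{appD} contains the proof. Equation \eqref{gapd} shows that $h$ is unique, and that it is obtained by iterating the one-vertex map.

\subsection{Lindblad equation for the tetrahedron}

\begin{definition}
The damping operators and the reduced evolution are
\[
R_\mu=\zeta^{-1/2}h^{1/2}W_\mu h^{-1/2},\qquad \Mc E(\rho)=\sum_\mu R_\mu\rho R_\mu^\dagger .
\]
\end{definition}

By \eqref{eig}, $\sum_\mu R_\mu^\dagger R_\mu=\Id$. Hence $\Mc E$ is completely positive and trace preserving. Its only parameter is $\gamma$.

\begin{theorem}
\label{th1}
Let $\psi_{in}$ and $\psi_{out}$ be non-zero states with bounded spins. Then $Z_V$ is finite for all $V$, it is positive for $V\ge4$, and $\zeta^{-V}Z_V$ has a positive limit. Let $\phi$ be the unit vector proportional to $h^{1/2}\psi_{in}$. For $V\ge4$ and $1\le n\le V$, the marginals of the Born law \eqref{born} satisfy
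\begin{equation}
\sum_{\mu_1,\dots,\mu_n}\Big|\,p_V(\mu_1,\dots,\mu_n)-\|R_{\mu_n}\cdots R_{\mu_1}\phi\|^2\Big|\le Cq^{V-n},
\label{tv}
\end{equation}
where $C$ depends on the two states, but not on $n$ or $V$.
\end{theorem}

\begin{proof}
Since $X_{out}\in\Mc B$, equations \eqref{ZV} and \eqref{gapd} give
\[
\zeta^{-V}Z_V=\Tr[\rho_*X_{out}]\,\bra{\psi_{in}}h\ket{\psi_{in}}+O(q^V),
\]
and the first term is positive. By the last relation of \eqref{irr}, $\Phi^{*2}(X_{out})\ge cP_\emptyset$. The first two relations then give $Z_V>0$ for $V\ge4$. Thus $Z_V\ge c\,\zeta^V$ for all $V\ge4$.

Put $\chi=W_{\mu_n}\cdots W_{\mu_1}\psi_{in}$. The marginal is $Z_V^{-1}\bra\chi\Phi^{*(V-n)}(X_{out})\ket\chi$. By \eqref{gapd},
\[
\Phi^{*(V-n)}(X_{out})=\zeta^{V-n}\big(\Tr[\rho_*X_{out}]\,h+E\big),\qquad \pm E\le Cq^{V-n}J^{-1/2}.
\]
The term in $h$ gives $(1+O(q^V))\|R_{\mu_n}\cdots R_{\mu_1}\phi\|^2$, with a prefactor independent of the labels. The sum of the absolute values of the terms in $E$ is at most $Cq^{V-n}\zeta^{-n}\|\Phi^n(\ket{\psi_{in}}\bra{\psi_{in}})\|_{\Mc S}$. This is $O(q^{V-n})$ by \eqref{gap}. \qed
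\end{proof}

The final state is therefore forgotten in a long chain, and the reduced state at step $n$ is $\Mc E^n(\ket\phi\bra\phi)$. Here time is the number of vertices. A continuous time is obtained if vertices are counted by a Poisson clock of rate $\nu$. The state $\rho(t)=e^{-\nu t}\sum_n\frac{(\nu t)^n}{n!}\Mc E^n(\rho(0))$ then solves exactly the Lindblad equation \cite{Lindblad}
\begin{equation}
\frac{d\rho}{dt}=\nu\sum_\mu\Big(R_\mu\rho R_\mu^\dagger-\tfrac12R_\mu^\dagger R_\mu\rho-\tfrac12\rho R_\mu^\dagger R_\mu\Big).
\label{lind}
\end{equation}

Let us compare the rates with those of \cite{Ansel}. In an eigenbasis of $h$ adapted to the blocks, the probability of a jump from $\ket m$ to $\ket n$ is
\begin{equation}
\kappa_{nm}=\sum_\mu|\bra nR_\mu\ket m|^2=
\frac{(h_n/N_n)\sum_\mu|W(n,\mu,m)|^2}{\sum_{n'}(h_{n'}/N_{n'})\sum_\mu|W(n',\mu,m)|^2}.
\end{equation}
Hypothesis 2 of \cite{Ansel} has this form, with a single bath state and with $h_n/N_n$ replaced by $1$. When the whole bath is traced out, that replacement turns the denominator into the melonic self-energy, for which numerical studies indicate a linear divergence \cite{FGV,DFW}. The weight $h_n/N_n$ is the contribution of the rest of the foam, and with it the denominator is finite.

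\section{Decoherence and relaxation of the geometry}
\label{sec4}

We now study the long-time behavior of the tetrahedron, and then the distribution of its area.

\subsection{Convergence to the steady state}

Since $\Mc E(\rho)$ is block diagonal, coherences between different spins vanish after one step. Under \eqref{lind}, they decay exactly as $e^{-\nu t}$. The diagonal blocks relax as follows.

\begin{theorem}
\label{th2}
The density operator $\sigma=h^{1/2}\rho_*h^{1/2}>0$ is the unique steady state of $\Mc E$ and of equation~\eqref{lind}. Every density operator converges to $\sigma$ in trace norm under both evolutions. If $\rho=\rho(0)$ has bounded spins, then
\[
\|\Mc E^n(\rho)-\sigma\|_1\le C_\rho\,q^n,\qquad \|\rho(t)-\sigma\|_1\le C_\rho\,e^{-(1-q)\nu t}.
\]
\end{theorem}

\begin{proof}
By \eqref{eig}, $\sigma$ is a steady state. If $\rho$ has bounded spins, then
\[
\Mc E^n(\rho)=\zeta^{-n}h^{1/2}\,\Phi^n(h^{-1/2}\rho h^{-1/2})\,h^{1/2}.
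\]
Since $\|h^{1/2}\eta h^{1/2}\|_1\le\|h\|_{\Mc B}\|\eta\|_{\Mc S}$, the first bound follows from \eqref{gap}. Its Poisson average is the second bound. States with bounded spins are dense, and both evolutions contract the trace distance. Hence all states converge to $\sigma$, which also proves uniqueness. \qed
\end{proof}

\subsection{Area of the steady state}

We first count the states. Order the four dimensions as $J=d_{(1)}\ge d_{(2)}\ge d_{(3)}\ge d_{(4)}$. If $\Mc H_\bj\neq0$, the triangle inequality gives $d_{(2)}\ge J/3$ and $J-d_{(2)}<2d_{(3)}$. Moreover, $\dim\Mc H_\bj\le d_{(4)}$. There are at most $24$ orderings, so for any function $f\ge0$,
\begin{equation}
\sum_{\bj:\,J=L}\frac{\dim\Mc H_\bj}{N}\,f(d_{(3)},d_{(4)})\le\frac{144}{L^2}\sum_{d,d'=1}^Lf(d,d').
\label{count}
\end{equation}

\begin{theorem}
\label{th3}
For all $\delta>0$ and $\alpha\ge1$, the area in the steady state satisfies
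\begin{equation}
c\,\alpha^{-5}\le\mathrm{Prob}_\sigma(\hat A>\alpha)\le C_\delta\,\alpha^{-3+\delta}.
\label{tail}
\end{equation}
In particular, its mean $\bar A=\Tr[\sigma\hat A]$ and its variance are finite. Under the assumptions of theorem~\ref{th1}, the mean area of $\tau_n$ for the Born law \eqref{born} obeys
\begin{equation}
\big|\langle\hat A(\tau_n)\rangle_V-\bar A\big|\le C\big(q^{n/2}+q^{(V-n)/2}\big).
\label{mean}
\end{equation}
\end{theorem}

\begin{proof}
The weight of a block is $\pi(\bj)=\Tr\,\sigma_\bj=N^{-1}\Tr[h_\bj(\theta h\theta)_\bj]$. The map $\theta$ exchanges $d_1$ and $d_4$, and $d_1d_4\ge d_{(3)}d_{(4)}$. Hence \eqref{hb} gives
\[
\pi(\bj)\le C_\delta\,\frac{\dim\Mc H_\bj}{N}\,\frac{J^{-2+2\delta}}{d_{(3)}d_{(4)}} .
\]
By \eqref{count}, the probability of $J=L$ is at most $C_\delta L^{-4+2\delta}\ln^2(2L)$. We sum over $L>\alpha/(16\pi\gamma)$ and rename $\delta$ to get the upper bound.

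The block $\bj=(0,j,j,0)$ is one-dimensional and invariant under $\theta$. For $j\ge2$, the inequality $h\ge cP_\emptyset$ and proposition~\ref{p2} give $\zeta h_\bj\ge c\,\Phi^*(P_\emptyset)_\bj\ge c\,d_j^{-2}$. Therefore $\pi(\bj)=d_j^{-2}h_\bj^2\ge c\,d_j^{-6}$. The sum over $16\pi\gamma j>\alpha$ gives the lower bound.

Let $\pi_{n,V}$ be the law of the spins of $\tau_n$. By theorems~\ref{th1} and~\ref{th2}, $\sum_\bj|\pi_{n,V}(\bj)-\pi(\bj)|\le C(q^n+q^{V-n})$. Since the boundary states have bounded spins, $\ket{\psi_{in}}\bra{\psi_{in}}\le C\rho_*$ and $X_{out}\le Ch$. Thus
\[
\pi_{n,V}(\bj)=Z_V^{-1}\Tr\big[\Phi^n(\ket{\psi_{in}}\bra{\psi_{in}})_\bj\,\Phi^{*(V-n)}(X_{out})_\bj\big]\le C\pi(\bj).
\]
The Cauchy--Schwarz inequality and the finiteness of $\Tr[\sigma\hat A^2]$ now give \eqref{mean}. \qed
\end{proof}

Equation \eqref{mean} is the precise form of the relaxation toward small areas. \emph{However large the initial and final tetrahedra are, the mean area inside a long chain tends to the same finite value, which depends only on $\gamma$.} No scale has been put into the environment, since all its spin-networks have the same weight.

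The number of states with $\hat A\le\alpha$ grows polynomially. A Gibbs state $\propto e^{-\beta\hat A}$ therefore requires $\beta>0$, and all its moments are finite. By \eqref{tail}, the fifth moment of $\hat A$ in $\sigma$ is infinite. With an energy proportional to the area, as in \cite{Ansel}, \emph{the steady state is not thermal at any temperature}.

\section{Conclusion}
\label{sec5}

A master equation for a quantum tetrahedron has been derived from the Lorentzian EPRL amplitude, with arbitrarily many vertices and with all the spins of the system and of the bath. Its rates differ from normalized squared amplitudes by a weight that accounts for the rest of the foam. The tetrahedron relaxes to a unique steady state, whose area has a finite mean, a finite variance, and a tail bounded by two power laws.

The results concern one family of 2-complexes without internal faces, with the standard face and edge amplitudes. The environment differs from the adjusted baths of \cite{Ansel}, so the simulations of that work are not contradicted. The values of $q$ and $\bar A$, the dependence of $C_\rho$ on the initial area, and the exact tail exponent between $3$ and $5$ are not determined here. Foams with internal faces, which can carry curvature, would be the natural next case.

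\appendix

\section{Some properties of the matrix elements}
\label{appA}

We use the usual realization of the principal series \cite{Ruhl,Barrett}. Vectors are homogeneous functions on $\mathbb C^2\setminus\{0\}$, the scalar product is that of $L^2(S^3)$ with the normalized measure, and $U_j(g)f(z)=f(g^Tz)$. The space $\Mc V_j$ consists of homogeneous polynomials of degree $2j$, with orthonormal basis $\binom{2j}{j+m}^{1/2}z_+^{j+m}z_-^{j-m}$, and
\begin{equation}
Y_j\varphi(z)=\sqrt{d_j}\,\varphi(z)\,\|z\|^{-2\Delta_j},\qquad \Delta_j=1+j-i\gamma j .
\label{Y}
\end{equation}
For a diagonal boost, $M_j$ is diagonal. With $Q=te^r+(1-t)e^{-r}$, its entries are
\begin{equation}
f_{jm}(r)=d_j\binom{2j}{j+m}e^{mr}\int_0^1t^{j+m}(1-t)^{j-m}Q^{-\Delta_j}\,dt .
\label{f}
\end{equation}
The change $t\to1-t$ gives $f_{j,-m}(r)=f_{jm}(-r)$, which implies the last identity of \eqref{sym}. Also, $M_0=\Xi(r):=r/\sinh r>0$.

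\begin{lemma}
\label{l1}
For all $j$, $\|M_j(g)\|_1\le(r+4)/\sinh^2(r/2)$. Moreover, there is $r_0>0$, depending only on $\gamma$, such that $\|M_j(g)\|\ge\frac12$ for $r\le r_0$ and $j\ge2$.
\end{lemma}

\begin{proof}
Set $s=r+\ln\frac t{1-t}$ and
\[
\xi=\frac{4t(1-t)\sinh^2(r/2)}{Q}=\frac{\cosh r-1}{\cosh r+\cosh s}.
\]
Then $(te^{r/2}+(1-t)e^{-r/2})^2=Q(1-\xi)$. We take absolute values in \eqref{f} and sum over $m$:
\[
\|M_j\|_1\le d_j\int_0^1(1-\xi)^j\frac{dt}Q=\frac1{4\sinh^2(r/2)}\int_{\mathbb R}d_j\,\xi(1-\xi)^j\,ds .
\]
The last integrand is at most $2$, so the interval $|s|\le r+1$ contributes at most $4r+4$. Outside this interval, $|d\ln\xi/ds|\ge\frac12\tanh1>\frac13$. Each half-line thus contributes at most $3d_j\int_0^1(1-\xi)^jd\xi\le6$. This proves the first claim.

For the second one, put $x=(1-e^{-2r})(1-t)$, so that
\[
|f_{jj}(r)|=e^{-r}\Big|d_j\int_0^1t^{2j}(1-x)^{-\Delta_j}dt\Big| .
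\]
Since $1-x\ge t$, we have $|(1-x)^{-\Delta_j}-1|\le2r|\Delta_j|(1-t)t^{-j-2}$. Hence
$e^r|f_{jj}(r)|\ge1-2r|\Delta_j|d_j/(j^2-j)\ge1-Cr$ for $j\ge2$. \qed
\end{proof}

Since $\|M_j\|\le1$, the lemma gives, uniformly in $j$,
\begin{equation}
\|M_j(g)\|\le C(1+r)e^{-r}\le Ce^{-0.95\,r}.
\label{op}
\end{equation}

\section{Proof of proposition~\ref{p1}}
\label{appB}

The proof combines two estimates. The first controls the sum over all spins below a scale $\Lambda$, up to powers of $\ln\Lambda$. The second removes this restriction for the three links $23,24,34$, which join two nodes of the bath.

\subsection{Preliminary inequalities}

Let $\Lambda\ge1$ bound all the dimensions under consideration. We write $X\lessapprox X'$ for $X\le C(\ln2\Lambda)^CX'$. The rapidity $r_{ab}$ of $g_a^{-1}g_b$ is a hyperbolic distance, so it obeys the triangle inequality.

Each link belongs to two of the five stars of the boundary graph. H\"older's inequality on these stars gives
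\[
\int dg_1\cdots dg_4\prod_{a<b}e^{-0.9\,r_{ab}}\le\Big(\int dg\,e^{-2.25\,r}\Big)^4<\infty .
\]
Let $\Omega$ be the region where all $r_{ab}\le r_*:=1000\ln2\Lambda$. By \eqref{op}, the part of \eqref{vertex} outside $\Omega$ has Hilbert--Schmidt norm at most $C\Lambda^5e^{-r_*/20}\le C\Lambda^{-45}$. This is negligible in lemmas~\ref{l2} and~\ref{l3}. In the rest of this appendix, all integrals are restricted to $r\le r_*$.

Put $\ell(r)=\min(r,1)+\Lambda^{-1}$. Lemma~\ref{l1}, with $\|M_j\|_1\le\Lambda$ and $\|M_j\|_2^2\le\|M_j\|\|M_j\|_1$, gives
\begin{equation}
\|M_j\|\lessapprox e^{-r},\qquad \|M_j\|_2^2+e^{-r}\|M_j\|_1\lessapprox e^{-2r}\ell^{-2}.
\label{norms}
\end{equation}
Since $\sinh r\le e^r\ell$, we also have
\begin{equation}
\int dg\,e^{-2r}\ell^{-p}\le\int_0^{r_*}\ell^{2-p}dr\lessapprox1\qquad(0\le p\le3).
\label{logs}
\end{equation}
Write $|M|=(M^\dagger M)^{1/2}$. By \eqref{sym} and Schur's lemma, the next two integrals are multiples of the identity. Taking traces, we find
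\begin{equation}
\int dg\,|M_j|^2\lessapprox d_j^{-1}\Id,\qquad \int dg\,e^{-r}|M_j|\lessapprox d_j^{-1}\Id .
\label{schur}
\end{equation}
The same bounds hold for $M_j^\dagger$.

By Schur orthogonality in $u$ and $v$, the functions $M_j(g)_{mn}$ are mutually orthogonal in $L^2(dg/\ell)$. Their squared norms are $d_j^{-2}\int\|M_j\|_2^2\,dg/\ell\lessapprox d_j^{-2}$. Bessel's inequality, applied to $\ell\phi$, gives for any function $\phi$ with values in a Hilbert space
\begin{equation}
\sum_{d_j\le\Lambda}d_j^2\,\Big\|\int dg\,M_j(g)\otimes\phi(g)\Big\|_2^2\lessapprox\int dg\,\ell(r)\,\|\phi(g)\|^2 .
\label{B1}
\end{equation}
Finally, the polar decomposition gives $M_j=S_j|M_j|^{1/2}$, with $S_jS_j^\dagger=|M_j^\dagger|$. Let $\phi$ take values in the tensor product of $\Mc V_j$ with a Hilbert space. Pairing with a unit vector, and using the Cauchy--Schwarz inequality and \eqref{schur}, we get
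\begin{equation}
\Big\|\int dg\,S_j(g)\phi(g)\Big\|^2\lessapprox d_j^{-1}\int dg\,e^{r}\,\|\phi(g)\|^2 .
\label{B2}
\end{equation}

\subsection{Sum over the spins below a given scale}

Let $A_v\iota$ be the contraction of $A_v$ with $\iota$ at node $0$. Its squared norm is the sum of its squared components over orthonormal intertwiners at nodes $1,\dots,4$.

\begin{lemma}
\label{l2}
Let $\iota\in\Mc H_\bj$ be a unit vector, and $\Lambda\ge J$. The sum over the six spins $j_{ab}$, $1\le a<b\le4$, satisfies
\[
\sum_{d_{ab}\le\Lambda}d_{23}d_{24}d_{34}\,\|A_v\iota\|^2\lessapprox\frac1{J\,d_{02}d_{03}d_{04}} .
\]
\end{lemma}

\begin{proof}
The index $e$ runs over these six links. It is enough to treat one dyadic range $\lambda_e\le d_e<2\lambda_e$, because the number of ranges is $\lessapprox1$. Choose $k\in\{2,3,4\}$ such that $d_{0k}$ is maximal. The triangle inequality gives $J\le3d_{0k}$.

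\emph{Choice of a tree.} Consider the nine spanning trees $\Mc T$ of $\{1,2,3,4\}$ made of one link $1b$ and of two links among $23,24,34$. With $y_e=\lambda_e/\ell(r_e)$, set
\[
F_{\Mc T}=\prod_{e\in\Mc T}y_e^{-1}\prod_{e\notin\Mc T}y_e^2\,e^{-2r_e}.
\]
A link $1b$ belongs to three of the trees, and each other link to six. The geometric mean of the nine functions is therefore
\[
\bar F=e^{-\frac23(r_{23}+r_{24}+r_{34})}\prod_{b=2}^4y_{1b}\,e^{-\frac43r_{1b}} .
\]
We partition $\Omega$ into nine measurable sets $\Omega_{\Mc T}$, with $F_{\Mc T}\le\bar F$ on $\Omega_{\Mc T}$. This partition depends on the dyadic range, but not on the spins inside it. It suffices to bound each part $A_v^{\Mc T}$ of the integral \eqref{vertex}.

\emph{Sum over the spins.} Write $M_{0a}=M_{j_{0a}}(g_a^{-1})$ and
\[
\chi=\Big(|M_{0k}|^{1/2}\otimes\bigotimes_{a\ne k}M_{0a}\Big)\iota .
\]
The three elements $g_b^{-1}g_a$, $ab\in\Mc T$, together with $g_k^{-1}$, are independent Haar variables. Fix the three spins outside $\Mc T$. We apply \eqref{B1} in each of the first three variables and \eqref{B2} in the last one, to the function
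\[
\phi=\mathbf 1_{\Omega_{\Mc T}}\ \chi\otimes\bigotimes_{ab\notin\Mc T}M_{j_{ab}}(g_b^{-1}g_a),
\]
which does not depend on the spins of $\Mc T$. With \eqref{norms}, this gives
\[
\sum_{j_e,\,e\in\Mc T}\|A_v^{\Mc T}\iota\|^2\prod_{e\in\Mc T}d_e^2
\lessapprox\frac1{d_{0k}}\int_{\Omega_{\Mc T}}e^{r_{0k}}\|\chi\|^2\prod_{e\in\Mc T}\ell(r_e)\prod_{e\notin\Mc T}\frac{e^{-2r_e}}{\ell(r_e)^2}.
\]
We divide by $\prod_{e\in\Mc T}\lambda_e$, and sum over the other three spins with weights $d_e$. Each of these sums is at most $2\lambda_e^2$. Hence
\begin{equation}
\sum_{j_e}\|A_v^{\Mc T}\iota\|^2\prod_ed_e\lessapprox\frac1J\int_{\Omega_{\Mc T}}F_{\Mc T}\,e^{r_{0k}}\|\chi\|^2\le\frac1J\int_\Omega\bar F\,e^{r_{0k}}\|\chi\|^2 .
\label{mid}
\end{equation}

\emph{Integration.} In $\|\chi\|^2$, we bound the factor on the link $01$ by $\|M_{01}\|^2\lessapprox e^{-2r_{01}}\le e^{-2r_{0k}+2r_{1k}}$. The triangle inequality also gives
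\[
3r_{1k}\le r_{12}+r_{13}+r_{14}+r_{23}+r_{24}+r_{34}.
\]
It follows that
\[
\bar F\,\|M_{01}\|^2\lessapprox\lambda_{12}\lambda_{13}\lambda_{14}\;e^{-2r_{0k}}\prod_{b=2}^4\frac{e^{-2r_{1b}/3}}{\ell(r_{1b})}.
\]
By H\"older's inequality and \eqref{logs} with $p=3$, the integral of the last product over $g_1$ is $\lessapprox1$. If $\{a,a',k\}=\{2,3,4\}$, the remaining integral factorizes, and \eqref{schur} gives
\[
\int dg_2\,dg_3\,dg_4\,\bra\iota\,\Id\otimes e^{-r_{0k}}|M_{0k}|\otimes|M_{0a}|^2\otimes|M_{0a'}|^2\ket\iota\lessapprox\frac1{d_{02}d_{03}d_{04}} .
\]
Dividing \eqref{mid} by $\lambda_{12}\lambda_{13}\lambda_{14}$ ends the proof. \qed
\end{proof}

\subsection{Large spins inside the bath}

\begin{lemma}
\label{l3}
Assume that the seven links other than $23,24,34$ have dimensions at most $L$, and that $\Lambda=\max(d_{23},d_{24},d_{34})\ge4L$. Then $\|A_v\|_2^2\lessapprox L^{33}\Lambda^{-5}$.
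\end{lemma}

\begin{proof}
The amplitude vanishes unless the three large dimensions differ by at most $2L$. They are then at least $\Lambda/2$. Each intertwiner space has dimension at most $L$, so $A_v$ has at most $L^5$ components. In each component, we expand the seven small links in magnetic bases. This gives at most $L^{14}$ terms, and it suffices to show that each term is $\lessapprox\Lambda^{-5/2}$.

When its two small indices are fixed, the intertwiner at a node $a\in\{2,3,4\}$ is a matrix $I_a$ between two large spaces. The reduced density matrix of a unit intertwiner on a leg of dimension $d$ is $\Id/d$, so $\|I_a\|^2\le2/\Lambda$. With $M_{ab}=M_{j_{ab}}(g_a^{-1}g_b)$ and the gauge $g_3=1$, a term is
\[
\lessapprox\int_\Omega\big|\Tr[I_2M_{23}I_3M_{34}I_4M_{42}]\big|\prod_{a=0,1}e^{-r_{a2}-r_{a3}-r_{a4}} .
\]
For $a=0,1$, we use $e^{-r_{a2}-r_{a3}-r_{a4}}\le e^{-r_{34}/2}\,e^{-r_{a2}-(r_{a3}+r_{a4})/2}$. By H\"older's inequality and \eqref{logs}, the integral over $g_0$ and $g_1$ is $\lessapprox e^{-r_{34}}$. Writing $M_{34}=S|M_{34}|^{1/2}$, we bound the trace by
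\[
\|I_2\|\ \|M_{23}I_3S\|_2\ \big\||M_{34}|^{1/2}I_4M_{42}\big\|_2 .
\]
By \eqref{schur}, the square of each of the last two factors has an integral over $g_2$ that is $\lessapprox\Lambda^{-2}\|M_{34}\|_1$. The Cauchy--Schwarz inequality shows that the term is
$\lessapprox\Lambda^{-5/2}\int dg_4\,e^{-r_{34}}\|M_{34}\|_1\lessapprox\Lambda^{-5/2}$. \qed
\end{proof}

\subsection{End of the proof}

Let $P_L$ be the projector on $J\le L$, and let $\iota\in\Mc H_\bj$ be a unit vector. By definition,
\[
\bra\iota\Phi^*(P_L)\ket\iota=d_{02}d_{03}d_{04}\sum_{J(\bj')\le L}d_{23}d_{24}d_{34}\,\|A_v\iota\|^2 .
\]
Put $L'=\max(L,J)$ and $\Lambda_0=4L'^{84}$. By lemma~\ref{l2}, the terms with $d_{23},d_{24},d_{34}\le\Lambda_0$ contribute at most $C(\ln2L')^C/J$. For each integer $\Lambda>\Lambda_0$, at most $CL'^5$ non-zero terms have $\max(d_{23},d_{24},d_{34})=\Lambda$. By lemma~\ref{l3}, all these terms together contribute at most
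\[
CL'^{41}\sum_{\Lambda>\Lambda_0}\Lambda^{-2}(\ln2\Lambda)^C\le CL'^{41}\Lambda_0^{-1/2}\le C/J .
\]
Thus $\Phi^*(P_L)\le C(\ln2JL)^C/J$. Moreover, by \eqref{inout}, $\Phi^*(P_L)$ vanishes on the blocks where $d_1>L$. Since $J^{-s}\le2^s\sum_{n\ge0}2^{-sn}P_{2^n}$, we conclude that
\[
\Phi^*(J^{-s})\le\frac{C_s}J\sum_{2^n\ge d_1}2^{-sn}\big(\ln2^{n+1}J\big)^C\le C_{s,\delta}\,d_1^{-s}J^{-1+\delta}.
\]
This is proposition~\ref{p1}. \qed

\section{Proof of proposition~\ref{p2}}
\label{appC}

The idea is to choose the bath so that the amplitude is an integral of squared norms. Take
\[
j_{13}=j_1,\quad j_{23}=j_2,\quad j_{34}=j_4,\quad j_{12}=j_{14}=j_{24}=0 .
\]
Then $\bj'=(0,j_1,0,j_1)$. Each node $k=1,2,4$ carries the singlet of $\Mc V_{j_k}\otimes\Mc V_{j_k}$. Node $3$ has the same spins as node $0$, and we put there the conjugate of $\iota$. Define
\[
B(g_1,g_2,g_4)=\int dg_0\,\Big(U_{j_3}(g_0)Y_{j_3}\otimes\bigotimes_{k=1,2,4}M_{j_k}(g_k^{-1}g_0)\Big)\iota .
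\]
By \eqref{op}, this integral converges in norm and is continuous. It satisfies $B(gg_1,gg_2,gg_4)=U_{j_3}(g)B(g_1,g_2,g_4)$. In the vertex, the integral over $g_0$ gives $B$, and by \eqref{sym} the integral over $g_3$ gives its adjoint. In the gauge $g_2=1$, the modulus of the amplitude is therefore
\begin{equation}
w(\iota)=\frac1{\sqrt{d_1d_2d_4}}\int dg_1\,dg_4\ \Xi(r_{12})\,\Xi(r_{14})\,\Xi(r_{24})\ \|B(g_1,1,g_4)\|^2 .
\label{pos}
\end{equation}
If $w(\iota)>0$, then $W_\mu\iota\ne0$ for at least one basis intertwiner at node $3$.

\emph{Non-vanishing.} We must check that the average over $SL(2,\mathbb C)$ does not annihilate $\iota$. This fact is only a tool here (see \cite{KKL} for the Euclidean counterpart), and we include a proof for completeness.

Suppose that $w(\iota)=0$. Then $B=0$ everywhere. The polynomial $\iota(z_1,\dots,z_4)$ is holomorphic and $SU(2)$ invariant, hence $SL(2,\mathbb C)$ invariant. By \eqref{Y}, the group average of $(\bigotimes_kY_{j_k})\iota$ is the function $\sqrt N\,\iota(z)K(z)$, where
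\[
K(z)=\int dg\prod_{k=1}^4\|g^Tz_k\|^{-2\Delta_k},\qquad\Delta_k=\Delta_{j_k}.
\]
This average converges absolutely in $L^1((S^3)^4)$. Indeed, its integrand is bounded by a constant times $\prod_k\|g^Tz_k\|^{-2}$, whose integral over the spheres is $\Xi(r)^4$.

The identity $B=0$ implies that $\iota K$ is orthogonal to all products $\bigotimes_kU_{j_k}(g_k)Y_{j_k}\varphi_k$. The unitary principal series of $SL(2,\mathbb C)$ is irreducible, so the derivatives of $U_j(g)Y_j\varphi$ at $g=1$ span all the $SU(2)$-finite vectors \cite{Knapp}. All the Peter--Weyl coefficients of $\iota K$ thus vanish. Since $\iota$ is a non-zero polynomial, $K=0$ almost everywhere.

We show that this is false, using Symanzik's representation \cite{Symanzik}. With $s_{kl}=|\det(z_k,z_l)|^2$, it reads
\begin{equation}
K(z)=c\,\frac{\Gamma(\frac12\sum_k\Delta_k-1)}{\prod_k\Gamma(\Delta_k)}\int_{\mathbb R_+^4}e^{-\sum_{k<l}t_kt_ls_{kl}}\prod_kt_k^{\Delta_k-1}dt_k .
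\label{syman}
\end{equation}
To derive it, write each power in $K$ as a Gamma integral, use the upper half-space identity
\[
\int dg\,e^{-\sum_kt_k\|g^Tz_k\|^2}=c\int_0^\infty\frac{dy}{y^2}\,e^{-y-\sum_{k<l}t_kt_ls_{kl}/y},
\]
and rescale $t_k\to\sqrt y\,t_k$.

For this step only, order the spins as $j_1\ge j_2\ge j_3\ge j_4$. Let $G(x)$ be the integral in \eqref{syman} for $s_{34}=x$ and all other $s_{kl}=1$. To compute $\int_0^\infty x^{-1/2}G(x)dx$, integrate first over $x$, then over $t_3/(t_3+t_4)$. Use $t_1t_2$, $t_1(t_3+t_4)$ and $t_2(t_3+t_4)$ as the remaining variables. With $\Delta'=\Delta_3+\Delta_4-1$, the result is
\[
\frac{\sqrt\pi}2\,\frac{\Gamma(\Delta_3-\frac12)\Gamma(\Delta_4-\frac12)}{\Gamma(\Delta')}\,
\Gamma\big(\tfrac{\Delta_1+\Delta_2-\Delta'}2\big)\,
\Gamma\big(\tfrac{\Delta_1+\Delta'-\Delta_2}2\big)\,
\Gamma\big(\tfrac{\Delta_2+\Delta'-\Delta_1}2\big).
\]
By the ordering and by $j_1\le j_2+j_3+j_4$, all the arguments have real part at least $\frac12$. The integral is therefore absolutely convergent and non-zero. By monotonicity and scaling, \eqref{syman} then converges absolutely whenever all $s_{kl}>0$. This justifies its derivation, and shows that $K$ is continuous there.

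The function $G$ is a Laplace transform, so it is analytic for $x>0$. It is not identically zero, so $G(x)\ne0$ for some $x=4\sin^2\omega\in(0,4)$. These values of $s_{kl}$ are realized by the spinors $(1,0)$, $(0,1)$, $(1,e^{i\omega})$, $(1,e^{-i\omega})$. Hence $K\ne0$ on an open set, a contradiction. We conclude that $w(\iota)>0$.

\emph{Lower bound.} Let $\bj=(0,j,j,0)$ with $j\ge2$, and let $\iota$ be the unit singlet. By \eqref{sym}, $\bra\iota M_j(g)\otimes M_j(g)\ket\iota=\|M_j(g)\|_2^2/d_j$. We project $B$ on the unit vector obtained by applying $Y_j$ to the third leg of $\iota$:
\[
\|B(g_1,1,g_4)\|\ge\frac1{d_j}\int dg_0\,\Xi(r_{01})\,\Xi(r_{04})\,\|M_j(g_0)\|_2^2 .
\]
By lemma~\ref{l1}, this is at least $c/d_j$ when $g_1$ and $g_4$ have rapidity at most $1$. Equation \eqref{pos} gives $w(\iota)\ge c\,d_j^{-5/2}$. The squared weight in \eqref{chain} is $d_j^3$, so $\|W_\mu\iota\|^2\ge c\,d_j^{-2}$. \qed

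\section{Proof of proposition~\ref{p3}}
\label{appD}

\emph{Compactness.} If $\rho\ge0$ is supported on one block, proposition~\ref{p1} gives
\[
\|\Phi(\rho)\|_{\Mc S}=\Tr[\rho\,\Phi^*(J^{-1/2})]\le CJ^{-1/4}\|\rho\|_{\Mc S}.
\]
Any operator on the block is a combination of four positive ones of no larger norm, so the bound extends to it. The blocks with $J\le L$ span a finite-dimensional space. Thus $\Phi$ is a norm limit of maps of finite rank. It is compact on $\Mc S$, and $\Phi^*$ is compact on $\Mc B$. Their common spectral radius $\zeta$ is positive, by the first relation of \eqref{irr}.

\emph{Eigenvectors.} We use the Krein--Rutman theorem \cite{KR}: on a real Banach space ordered by a closed generating cone, a compact positive operator with non-zero spectral radius has an eigenvector in the cone, with this radius as eigenvalue. On the Hermitian part of $\Mc B$, it gives a non-zero $h\ge0$ such that $\Phi^*(h)=\zeta h$. By \eqref{irr},
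\[
\zeta^2\Tr[hP_\emptyset]=\Tr[h\,\Phi^2(P_\emptyset)]>0,\qquad
\zeta^2h\ge\Tr[hP_\emptyset]\,\Phi^{*2}(P_\emptyset)>0 .
\]
Since $h\le CJ^{-1/2}$, proposition~\ref{p1} with $s=\frac12$ gives $h\le C_\delta J^{-1+\delta}$. A second application, with $s=1-\delta$, gives \eqref{hb} after renaming $\delta$.

By \eqref{rev}, $\rho_*=N^{-1}\theta h\theta$ satisfies $\Phi(\rho_*)=\zeta\rho_*$. By \eqref{hb} and the elementary count \eqref{count}, its trace on the blocks with $J=L$ is at most $C_\delta L^{-2+\delta}\ln2L$. Hence $\rho_*\in\Mc S$, and we can rescale $h$ so that $\Tr[h\rho_*]=1$. This proves \eqref{eig}, so the channel $\Mc E$ is well defined.

\emph{Spectral gap.} We have $\Mc S=\mathbb C\rho_*\oplus\Mc S_0$, where $\Mc S_0=\{\rho:\Tr[h\rho]=0\}$ is closed and invariant under $\Phi$. Suppose that the spectral radius of $\Phi$ on $\Mc S_0$ equals $\zeta$. By compactness, there is a non-zero $\rho\in\Mc S_0$ with $\Phi(\rho)=\zeta e^{i\omega}\rho$. Then $\eta=h^{1/2}\rho h^{1/2}$ is non-zero, trace class and traceless, and $\Mc E(\eta)=e^{i\omega}\eta$. Multiplying $\eta$ by $i$ if necessary, we may assume that $\eta'=\eta+\eta^\dagger\ne0$. The sequence
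\[
\Mc E^n(\eta')=e^{in\omega}\eta+e^{-in\omega}\eta^\dagger
\]
has $\eta'$ as a limit point.

On the other hand, the positive and negative parts $\eta'_\pm$ are both non-zero, because $\Tr\,\eta'=0$. The operators $\Mc E^2(\eta'_\pm)$ are block diagonal, and by \eqref{irr} they both dominate $cP_\emptyset$ for some $c>0$. Subtracting this common part, we get for all $n\ge2$
\[
\|\Mc E^n(\eta')\|_1\le\|\Mc E^2(\eta')\|_1\le\|\eta'\|_1-2c ,
\]
which is a contradiction. The spectral radius of $\Phi/\zeta$ on $\Mc S_0$ is thus smaller than some $q<1$. The spectral radius formula gives \eqref{gap}, and \eqref{gapd} follows by duality. \qed

\end{document}
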